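\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\title[Sharp comparison of Schr\"odinger operators]{Sharp comparison of semiclassical Schr\"odinger operators which differ outside a compact set}
\author{Claude}
\date{Autonomous unpublished manuscript}

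\begin{document}

\begin{abstract}
We compare two semiclassical Schr\"odinger operators whose smooth long range potentials agree near a compact set $\Sigma$, over which the trapping is arbitrary. Under a classical no-return condition, their cut-off propagators agree modulo $\CO(h^\infty)$, uniformly in time, as soon as the resolvent is polynomially bounded \emph{outside} $\Sigma$. We prove that this bound is also necessary. For balls, we obtain the exact radius beyond which the potential may be changed. The main ingredient is a comparison of resolvents with an optimal remainder, measured by the spectral density. It also gives a Breit--Wigner formula with a relative error for non-analytic potentials.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with pairs of semiclassical Schr\"odinger operators on $L^2(\R^n)$, $n\geq1$,
\[
P=-h^2\Delta+V(x),\qquad Q=-h^2\Delta+W(x),
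\]
whose potentials are smooth, real, long range and equal near a compact set. We ask whether an observer located in this set can tell $P$ from $Q$. The question comes from the theory of resonances, which needs some analyticity at infinity (see \cite{DZ}). For potentials which are only smooth, Martinez, Ramond and Sj\"ostrand \cite{MRS} have defined isolated clusters of resonances up to any power of their imaginary part. Bony, Michel and Ramond \cite{BMR} have shown instead that the quantities attached to $P$ are close to those of an operator $Q$ with compactly supported potential, to which resonance theory applies.

The main result of \cite{BMR} concerns the propagator. For $\chi\in C_0^\infty(\R^n)$ and $\varphi\in C_0^\infty(]0,+\infty[)$, it reads
\begin{equation}\tag{A}\label{A}
\chi e^{-itP/h}\varphi(P)\chi=\chi e^{-itQ/h}\varphi(Q)\chi+\CO(h^\infty)\quad\text{uniformly for }t\in\R.
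\end{equation}
It is proved there for $W(x)=g_0(x/R)V(x)$, where $g_0$ is a plateau function and $R$ is an unspecified large constant \cite[Theorem 3.5]{BMR}. It is also proved under a condition on the classical trajectories, when the whole resolvent is polynomially bounded \cite[Proposition 3.3]{BMR}. The classical condition alone is not enough \cite[Remark 3.4]{BMR}.

In Section \ref{s3} we identify the missing condition: the resolvent must be polynomially bounded \emph{outside} the set where the potentials are required to agree. This is sufficient (Theorem \ref{suff}), which covers both situations above, and it is necessary (Theorem \ref{nec}). For balls on whose exterior the virial is positive, \eqref{A} holds for all admissible $W$ if and only if the radius is at least $R_*$ (Theorem \ref{radius}). Here $R_*$ is the radius beyond which the exterior estimate of Cardoso and Vodev \cite{CV} holds. It was introduced by Datchev and Jin \cite{DJ}, who computed it for radial potentials and showed that the resolvent is then exponentially large below $R_*$. We prove this exponential lower bound without symmetry (Proposition \ref{dich}).

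The second result concerns the resolvents. In \cite[Theorem 6.4]{BMR}, their difference is bounded by $\CO(h^\infty)$ times the norm of the weighted resolvent of $Q$. In Section \ref{s5} we show that the spectral density $E'_Q(\lambda)$, that is the imaginary part of the resolvent divided by $\pi$, is enough:
\begin{equation}\tag{B}\label{B}
\big\|\chi\big((P-\lambda-i0)^{-1}-(Q-\lambda-i0)^{-1}\big)\chi\big\|=\CO(h^\infty)\big(1+\|\chi E'_Q(\lambda)\chi\|\big).
\end{equation}
This remainder is optimal (Remark \ref{opt}).

The third result concerns the spectral shift function. The comparison in \cite[Theorem 4.2]{BMR} contains a term $\CO(h^\infty)\dist(\lambda,\Res(Q))^{-1}$. As noted there, it may exceed the Breit--Wigner peak itself. In Section \ref{s4} we remove it and obtain
\begin{equation}\tag{C}\label{C}
s'_{P,P_0}(\lambda)=(1+\CO(h^\infty))\sum_{z\in\Res(Q)\text{ near }\lambda}\frac{|\im z|}{\pi|\lambda-z|^2}+\CO(h^{-n}),
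\end{equation}
with no assumption on the number or the separation of the resonances.

To prove \eqref{B}, we write the difference of the resolvents in terms of two operators with an absorbing potential, in the spirit of the gluing method of Datchev and Vasy \cite{DV1}. It then remains to bound the resolvent with only one cut-off outside $\Sigma$. Stefanov \cite{St}, Datchev and Vasy \cite{DV2} and \cite[Proposition 6.3]{BMR} bound such a quantity by the square root of the norm of the resolvent. We bound it by the square root of the spectral density, by diagonalizing the real part of the cut-off resolvent. The converse statements are proved in Section \ref{s6}. We locate a complex energy at which the exterior resolvent grows, and build from the corresponding state a very small oscillating potential which is visible from $\Sigma$.

Two limits of these results should be mentioned. For a general set $\Sigma$, the perturbation which proves the necessity depends on $h$; an $h$-independent one is obtained for balls. Moreover $R_*$ is a spectral quantity, and we have no formula for it outside Examples \ref{ex1} and \ref{exrad}.

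\section{General setting and notations}

All the potentials $V,W$ below satisfy
\begin{itemize}
\item[(H1)] $V\in C^\infty(\R^n;\R)$ and, for some $\rho>0$ and all $\alpha$, $|\partial^\alpha V(x)|\leq C_\alpha\la x\ra^{-\rho-|\alpha|}$.
\end{itemize}
We fix a compact set $I\subset\,]0,+\infty[$ of energies, and $h$ is always small enough. We write $\one_r$ and $\one_{r,r'}$ for the indicator functions of $B(0,r)$ and of $\{r<|x|<r'\}$.

Let $p=\xi^2+V$ and $q=\xi^2+W$. The trapped set $K_p(I)$ is the union of the bounded trajectories of $H_p$ with energy in $I$, and $\pi_x$ is the base projection. At energy $\lambda$,
\begin{equation}\label{vir}
H_p(x\cdot\xi)=2(\lambda-V(x))-x\cdot\nabla V(x),
\end{equation}
which is positive for large $|x|$. Hence $K_p(I)$ is compact, and a half-trajectory with energy in $I$ either goes to infinity or accumulates on $K_p(I)$. We denote by $P^\circ$ the operator with potential $(1-g_0(x/r))V(x)$, where $g_0\in C_0^\infty(\R^n)$ equals $1$ near $0$ and $r$ is large. It coincides with $P$ near infinity and, by \eqref{vir}, it has no trapped trajectory with energy near $I$.

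We set $G_P(z)=(P-z)^{-1}$ for $\im z>0$. For $\lambda>0$, $G_P(\lambda):L^2_{\rm comp}\to H^2_{\rm loc}$ is the limit from above and $E'_P(\lambda)=(G_P(\lambda)-G_P(\lambda)^*)/2i\pi\geq0$. The kernel of $G_P(z)$ is symmetric. In particular, $\|\alpha G_P\beta\|=\|\beta G_P\alpha\|$ for real functions $\alpha,\beta$.

We use the following known results. They are uniform for $\re z$ near $I$ and $0\leq\im z\leq1$, and $b>0$ is arbitrary.
\begin{itemize}
\item[(R1)] There is $C_0>0$, independent of $b$, such that $\|\one_bG_P(z)\one_b\|\lesssim e^{C_0/h}$ (Burq \cite{Bu}; see also \cite{Da,Sh}).
\item[(R2)] If $K_p(I)=\emptyset$, then $\|\one_b\partial_z^kG_P(z)\one_b\|\lesssim h^{-1-k}$ for all $k$ \cite{RT87,Wa}. Moreover, if $f$ is polynomially bounded and supported in $B(0,b)$, the semiclassical wavefront set $\WF(G_P(\lambda)f)$ does not meet $\{|x|>b',\ \cos(x,\xi)<-1/2\}$ for $b'$ large \cite[Lemma 2.3]{RT89}.
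\item[(R3)] If $0\leq a\in C_0^\infty(\R^n)$ is positive on $\pi_x(K_p(I))$, then $G_{P-ia}(z)$ has a limit on the real axis and $\|\one_bG_{P-ia}(z)\one_b\|\lesssim h^{-1}$ (Royer \cite{Roy}).
\end{itemize}
Interior elliptic estimates are used freely. For instance, if $\supp\nabla\theta$ is a compact subset of an open set $U$, then $\|[P,\theta]u\|\lesssim h\|u\|_{L^2(U)}+h\|(P-z)u\|_{L^2(U)}$.

Finally, let $S,T$ be Schr\"odinger operators, possibly with absorbing potentials, which coincide on $\supp(1-\theta)$ for some $\theta\in C_0^\infty(\R^n)$. Applying $S-z$ on the left, respectively on the right, one finds the usual identities (see e.g. \cite{Vo})
\begin{equation}\label{glue}
(1-\theta)G_T=G_S\big(1-\theta-[P,\theta]G_T\big),\qquad G_T(1-\theta)=\big(1-\theta+G_T[P,\theta]\big)G_S.
\end{equation}

\section{Comparison of the propagators}\label{s3}

Let $\Sigma\subset\R^n$ be compact. Our first assumption is a reformulation of the classical condition of \cite{BMR}.
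\begin{itemize}
\item[(H2)] $\Sigma$ contains $\pi_x(K_p(I))$ and does not meet $\supp(V-W)$. Every trajectory of $H_p$ or $H_q$ with energy in $I$ which passes over a point of $\supp(V-W)$ goes from this point to infinity without passing over $\Sigma$, in the future or in the past.
\end{itemize}
It implies $K_q(I)=K_p(I)$. Escaping to infinity without meeting a compact set is an open condition, which holds in one time direction for all points with $|x|$ large. By compactness, (H2) therefore remains true when $\Sigma$ is replaced by the closure of a small neighborhood. The second assumption involves only $P$, and says nothing about the resolvent over $\Sigma$.
\begin{itemize}
\item[(H3)] For every $\psi\in C_0^\infty(\R^n\setminus\Sigma)$, there are $N$ and a neighborhood $J$ of $I$ such that $\|\psi G_P(\lambda)\psi\|\lesssim h^{-N}$ uniformly for $\lambda\in J$.
\end{itemize}
We call \emph{negligible} a family $w=w(h)$ of real functions which are supported in a fixed compact subset of $\R^n\setminus\Sigma$ and are $\CO(h^\infty)$ with all their derivatives.

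\begin{theorem}[Comparison of evolutions]\label{suff}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)}. Then
\[
\big\|\one_\Sigma\big(F(P)-F(Q)\big)\one_\Sigma\big\|=\CO(h^\infty)\sup|F|,
\]
uniformly for all bounded Borel functions $F$ vanishing outside $I$. In particular, \eqref{A} holds if $\supp\chi\subset\Sigma$ and $\supp\varphi\subset I$. The same is true for $Q+w$, if $w$ is negligible.
\end{theorem}

\begin{proof}
Take $\chi$ as in Theorem \ref{res} below. By Stone's formula and that theorem, the left hand side is at most
\[
\sup|F|\int_I\|\chi(E'_P-E'_Q)(\lambda)\chi\|\,d\lambda\leq\CO(h^\infty)\sup|F|\int_I\big(1+\tr(\chi E'_Q(\lambda)\chi)\big)\,d\lambda.
\]
It remains to note that $\int_I\tr(\chi E'_Q\chi)\,d\lambda=\tr(\chi\one_I(Q)\chi)=\CO(h^{-n})$.
\end{proof}

To state the converse, we fix $\varphi\in C_0^\infty(\R)$ and set
\[
\delta_P(w,h)=\sup_{t\in\R}\big\|\one_\Sigma\big(e^{-it(P+w)/h}\varphi(P+w)-e^{-itP/h}\varphi(P)\big)\one_\Sigma\big\|.
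\]

\begin{theorem}[Necessity of the exterior bound]\label{nec}
Assume {\rm(H1)}, that $\pi_x(K_p(I))$ lies in the interior of $\Sigma$ and that $\varphi$ does not vanish on $I$. If {\rm(H3)} fails, there exist a negligible $w$ and a sequence $h_j\to0$ such that $\delta_P(w(h_j),h_j)\geq h_j$.
\end{theorem}

Thus, let $\mathcal I$ be an open set of positive energies whose trapped sets lie over the interior of $\Sigma$. Then \eqref{A} holds with $\chi=\one_\Sigma$, for all $\varphi\in C_0^\infty(\mathcal I)$ and all the operators $Q+w$ allowed by (H2), if and only if (H3) holds on every compact subset of $\mathcal I$. The proofs of Theorem \ref{nec} and of the other statements of this section are given in Section \ref{s6}.

We now take for $\Sigma$ a ball. Let $r_0>0$ be such that
\begin{itemize}
\item[(H4)] $2(\lambda-V(x))-x\cdot\nabla V(x)>0$ for all $|x|\geq r_0$ and $\lambda\in I$.
\end{itemize}
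Such an $r_0$ always exists, and (H4) extends to a neighborhood of $I$. For $R\geq r_0$, we say that $W$ is \emph{$R$-admissible} if it satisfies (H1) and (H4) and equals $V$ near $\overline{B(0,R)}$. By \eqref{vir}, the trapped sets then lie over $B(0,r_0)$ and (H2) holds with $\Sigma=\overline{B(0,R)}$. The truncation $g_0(x/R)V(x)$ of \cite{BMR} is $R$-admissible for $R$ large.

Following \cite{DJ}, for $E\in I$ we let $R_*(E)$ be the infimum of the $r\geq r_0$ for which there is a neighborhood $J$ of $E$ with
\[
\sup_{\lambda\in J}\|\one_{r,r'}G_P(\lambda)\one_{r,r'}\|=\CO(h^{-1})\qquad\text{for all }r'>r.
\]
It is finite by \cite{CV} (or by \eqref{flux} below). If $R\geq R_*(E)$ for all $E\in I$, then (H3) holds with $\Sigma=\overline{B(0,R)}$. Below this radius the behavior is the opposite one.

\begin{proposition}[Exponential growth below $R_*$]\label{dich}
Assume {\rm(H1)} and {\rm(H4)}, and let $r_0\leq r_1<r_2<R_*(E)$. There exist $c>0$, $h_j\to0$ and $\lambda_j\to E$ such that $\|\one_{r_1,r_2}G_P(\lambda_j)\one_{r_1,r_2}\|\geq e^{c/h_j}$ for $h=h_j$.
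\end{proposition}

\begin{theorem}[Critical radius]\label{radius}
Let $I$ be an interval with interior $\mathring I$. Assume {\rm(H1)} and {\rm(H4)}, and let $R\geq r_0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $R\geq R_*(E)$ for all $E\in\mathring I$.
\item[(ii)] For all $R$-admissible $W$ and all $\varphi\in C_0^\infty(\mathring I)$, \eqref{A} holds with $\chi=\one_R$.
\item[(iii)] There is a function $\varepsilon(h)\to0$ such that, for all $R$-admissible $W$ with $W-V\in C_0^\infty(\R^n)$ and all $\varphi\in C_0^\infty(\mathring I)$, \eqref{A} holds with $\chi=\one_{r_0}$ and with the remainder $\CO(\varepsilon(h))$.
\end{itemize}
\end{theorem}

The potentials $W$ are independent of $h$ here. The proof also shows that, when (i) fails, exponentially small $h$-dependent perturbations outside $B(0,R)$ produce an error of order one in \eqref{A}.

\begin{example}\label{ex1}
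Let $n=1$, and let $\Sigma$ be a compact interval near which $V=W$ and outside of which $V,W<\min I$. Then (H2) and (H3) hold, whatever $V$ is on $\Sigma$. For a well in an island, the potential can thus be changed anywhere outside the island.
\end{example}

\begin{example}\label{exrad}
Let $n\geq2$, let $V\in C_0^\infty(B(0,1))$ be radial, and let $0<E<\max(-|x|^2V(x))$. With $r_0=1$, Theorem 3 of \cite{DJ} and Theorem 2 of \cite{DGS} give
\[
R_*(E)^2=\max_{|x|\leq1}|x|^2\big(1-V(x)/E\big).
\]
This tends to infinity as $E\to0$. So \eqref{A} can fail although $V=W$ on a ball which is arbitrarily larger than the support of $V$, and although $W-V$ is arbitrarily small in $C^\infty$.
\end{example}

\section{Spectral shift function}\label{s4}

Let $P_0=-h^2\Delta$. When $\rho>n$, the spectral shift function is defined by $\la s'_{P,P_0},\varphi\ra=\tr(\varphi(P)-\varphi(P_0))$, and likewise for other pairs.

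\begin{theorem}[Comparison of the spectral shift functions]\label{ssf}
Let $I$ be an interval and let $V,W$ satisfy {\rm(H1)} with $\rho>n$. Assume {\rm(H4)}, and that $W$ is $R$-admissible with $R\geq R_*(E)$ for all $E\in I$. Then, uniformly for $\lambda\in I$,
\[
s'_{P,P_0}(\lambda)=s'_{Q,P_0}(\lambda)+\sigma(\lambda;h)+\CO(h^\infty)\big(1+|s'_{Q,P_0}(\lambda)|\big),
\]
where $\sigma(\lambda;h)\sim\sum_{j\geq0}\sigma_j(\lambda)h^{j-n}$ with smooth coefficients $\sigma_j$.
\end{theorem}

\begin{proof}
Choose $r_0'<r_0$ such that (H4) holds for $|x|\geq r_0'$. Let $U\geq0$ be smooth, radial and supported in $\overline{B(0,r_0)}$, with $r^2U$ non-increasing for $r\geq r_0'$ and $V+U>1+\max I$ for $|x|\leq r_0'$. For $P^\sharp=P+U$ and $Q^\sharp=Q+U$, the quantity \eqref{vir} is positive on the energy surfaces near $I$. These operators are thus non-trapping, and
\[
\sigma:=s'_{P^\sharp,P_0}-s'_{Q^\sharp,P_0}
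\]
has the stated expansion by \cite{RT88} and \cite[Theorem 1.3]{Ro}. We have to estimate $s'_{P,P^\sharp}-s'_{Q,Q^\sharp}$.

Let $\Sigma=\overline{B(0,R)}$, and let $\Omega$ be a slightly larger open ball with $V=W$ near $\overline\Omega$. Take $\theta,\chi\in C_0^\infty(\Omega;[0,1])$ with $\theta=1$ near $\Sigma$ and $\chi=1$ near $\supp\theta$. Take $\psi\in C_0^\infty(\Omega\setminus\Sigma)$ equal to $1$ near $\supp\nabla\theta$. Set $L=[P,\theta]$ and $\Theta=1-(1-\theta)^2$. By elliptic regularity, there is $M$ with the following property. If the kernel of $A$ solves $(P-z)u=0$, or $(P^\sharp-z)u=0$, in each variable in $\Omega$, respectively in $\Omega\setminus\Sigma$, then
\begin{equation}\label{smooth}
|\tr(\Theta A)|\lesssim h^{-M}\|\chi A\chi\|,\qquad\text{respectively}\qquad\|LAL\|_{\rm tr}\lesssim h^{-M}\|\psi A\psi\|.
\end{equation}
The second case applies to $A=G_P-G_{P^\sharp}$.

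We use a local trace formula, of the kind found in \cite{PZ,BP}. Applying both identities \eqref{glue} with $S=P^\sharp$, first for $T=P$ and then for $T=P^\sharp$, and subtracting, we get
\[
(1-\theta)(G_P-G_{P^\sharp})(1-\theta)=-G_{P^\sharp}L(G_P-G_{P^\sharp})LG_{P^\sharp}.
\]
The trace of this operator is
\[
\tau_P(z)=-\tr\big(L(G_P-G_{P^\sharp})(z)L\ \psi\partial_zG_{P^\sharp}(z)\psi\big),
\]
which is holomorphic for $\im z>0$ and continuous up to the real axis near $I$. The Helffer--Sj\"ostrand formula and Green's formula then give
\begin{equation}\label{trace}
s'_{P,P^\sharp}(\lambda)=\tr\big(\Theta E'_P(\lambda)\big)-\tr\big(\Theta E'_{P^\sharp}(\lambda)\big)+\pi^{-1}\im\tau_P(\lambda),
\end{equation}
and the same formula holds for $Q$.

Theorem \ref{res}, applied to the non-trapping pair $(P^\sharp,Q^\sharp)$ on a neighborhood of $I$, shows that $G_{P^\sharp}-G_{Q^\sharp}$ is $\CO(h^\infty)$ between cut-offs supported in $\Omega$. So is its first derivative in $\lambda$, by interpolation with the bound (R2) on the second derivative. Theorem \ref{res}, applied to $(P,Q)$, shows that $\psi(G_P-G_Q)\psi=\CO(h^\infty)$. With (H3), (R2) and \eqref{smooth}, it follows that $\tau_P-\tau_Q=\CO(h^\infty)$ and that $\tau_Q$ is polynomially bounded. Using \eqref{smooth} and Theorem \ref{res} for the first two terms of \eqref{trace}, we obtain
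\[
s'_{P,P^\sharp}-s'_{Q,Q^\sharp}=\CO(h^\infty)\big(1+\|\chi E'_Q\chi\|\big).
\]
Finally, since $E'_Q\geq0$ and $\theta^2\leq\Theta$,
\[
\|\chi E'_Q\chi\|\leq2\tr(\Theta E'_Q)+2\|(\chi-\theta)E'_Q(\chi-\theta)\|\leq2|s'_{Q,P_0}|+\CO(h^{-N})
\]
for some $N$. In the last step we used \eqref{trace} for $Q$, and (H3) together with \eqref{res2}.
\end{proof}

Suppose now that $W$ has compact support. Let $\mathcal V\Subset\{\re z>0\}$ be open, simply connected and symmetric with respect to $\R$, and assume that $\mathcal V\cap\R$ is an interval containing $I$. Theorem 1 of Bruneau and Petkov \cite{BP} states that, on $I$,
\[
s'_{Q,P_0}(\lambda)=\sum_{z\in\Res(Q)\cap\mathcal V}\frac{|\im z|}{\pi|\lambda-z|^2}+\im r(\lambda;h),
\]
where $r$ is holomorphic in $\mathcal V$ and $\CO(h^{-n})$ on compact subsets. Theorem \ref{ssf} immediately gives the following precise form of \eqref{C}.

\begin{corollary}[Breit--Wigner formula]
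In this situation, uniformly for $\lambda\in I$,
\[
s'_{P,P_0}(\lambda)=(1+\CO(h^\infty))\sum_{z\in\Res(Q)\cap\mathcal V}\frac{|\im z|}{\pi|\lambda-z|^2}+\sigma(\lambda;h)+\im r(\lambda;h)+\CO(h^\infty).
\]
\end{corollary}

At distance $|\im z|^{1/2}$ from an isolated and exponentially narrow resonance $z$, the remainder of \cite[Corollary 4.3]{BMR} is $\CO(h^\infty)|\im z|^{-1/2}$. The one above is $\CO(h^\infty)$.

\section{Resolvent estimates}\label{s5}

We begin with a Carleman estimate. The computation is that of Datchev \cite{Da}, which goes back to \cite{CV}. Only the choice of the weights differs, in order to work down to the radius $r_0$.

\begin{lemma}\label{carl}
Assume {\rm(H1)} and {\rm(H4)}, and let $r_0\leq r_1<r_2$. There is $\epsilon>0$, depending on $r_1,r_2$ only through $r_2/r_1$, such that the following holds with $\gamma=2\epsilon(r_2-r_1)$. For all $r_3>r_2$,
\[
\|\one_{r_2,r_3}G_P(\lambda)f\|^2\lesssim e^{-\gamma/h}\|\one_{r_1,r_2}G_P(\lambda)f\|^2+h^{-2}\|f\|^2+h^{-1}\la E'_P(\lambda)f,f\ra,
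\]
uniformly for $\lambda$ near $I$ and $f\in L^2$ supported in $B(0,r_3)$.
\end{lemma}

\begin{proof}
Let $c_0>0$ be a lower bound for the expression in (H4). Fix $0\leq\vartheta\in C_0^\infty(]\frac12,1[)$ of integral $1$, and define $\phi(r)\leq0$ by
\[
\phi'(r)=\epsilon\,\vartheta\Big(\frac{r-r_1}{r_2-r_1}\Big),\qquad\phi=0\text{ for }r\geq r_2.
\]
We choose $\epsilon$ so small that $r|\phi'\phi''|\leq c_0/8$. Let $\theta(r)$ go from $0$ to $1$, with $\supp\theta'\subset\,]r_1,(r_1+r_2)/2[$. On this support, $\phi=-\gamma/2$.

Let $z=\lambda+i\eta$ with $0<\eta\leq1$, and let $u=G_P(z)f$. We regard
\[
v=r^{\frac{n-1}2}e^{\phi/h}\theta u,\qquad g=r^{\frac{n-1}2}e^{\phi/h}(\theta f+[P,\theta]u)
\]
as functions of $r=|x|$ with values in $L^2(\mathbb S^{n-1})$. With $\Lambda=-h^2\Delta_{\mathbb S^{n-1}}\geq0$,
\[
-h^2v''+2h\phi'v'+r^{-2}\Lambda v-\mathcal Ev-i\eta v=g,\qquad\mathcal E=\lambda-V+\phi'^2-h\phi''-h^2\tfrac{(n-1)(n-3)}{4r^2}.
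\]
Set $F(r)=\|hv'\|^2-r^{-2}\la\Lambda v,v\ra+\la\mathcal Ev,v\ra$. For any weight $m(r)$,
\begin{equation}\label{mF}
\begin{aligned}
(mF)'={}&(m'+4h^{-1}m\phi')\|hv'\|^2+(2m/r-m')r^{-2}\la\Lambda v,v\ra\\
&+\la(m\mathcal E)'v,v\ra-2m\re\la g+i\eta v,v'\ra.
\end{aligned}
\end{equation}
Let $\nu=\min(\rho,1)$ and let $\ell\geq r_2$ be large. We take $m=r^2$ for $r\leq\ell$ and $m'/m=2r^{-1}(\ell/r)^\nu$ for $r\geq\ell$. Then $m$ is bounded and $0<m'\leq2m/r$. For $r_1\leq r\leq\ell$,
\[
(m\mathcal E)'/m'=\mathcal E+\tfrac r2\partial_r\mathcal E\geq c_0/2-c_0/8-\CO(h).
\]
For $r\geq\ell$, this quotient is $\lambda+\CO(\ell^{-\rho})+\CO(h^2)$. Hence $(m\mathcal E)'\geq cm'$ for some $c>0$.

Since $u\in H^2$ and $v=0$ for small $r$, the integral of \eqref{mF} vanishes. The function $g$ is supported in $r\leq r_3$, where $m'$ is bounded below. By the Cauchy--Schwarz inequality,
\[
\int m'\|v\|^2\,dr\lesssim h^{-2}\int\|g\|^2\,dr+h^{-1}\eta\int\big(\|v\|^2+\|hv'\|^2\big)\,dr.
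\]
By ellipticity, the first integral on the right is $\lesssim\|f\|^2+h^2e^{-\gamma/h}\|\one_{r_1,r_2}u\|^2$, and the second one is $\lesssim\|u\|^2+\|f\|^2$. Since $\eta\|u\|^2=\im\la u,f\ra$, the lemma follows by letting $\eta\to0$.
\end{proof}

Take $r_0$ large enough for (H4) to hold, then $r_2=2r_1$ with $r_1$ so large that $\gamma\geq2C_0$, and set $b_0=r_2$. By (R1), under (H1) alone, we get for all $b>b_0$
\begin{equation}\label{flux}
\|\one_{b_0,b}G_P(\lambda)f\|^2\lesssim h^{-2}\|f\|^2+h^{-1}\la E'_P(\lambda)f,f\ra,\qquad\supp f\subset B(0,b),
\end{equation}
uniformly for $\lambda$ near $I$. By complex conjugation, the same holds for $G_P(\lambda)^*$. The next result brings this estimate in from infinity.

\begin{proposition}\label{sqrt}
Assume {\rm(H1)}. Let $\psi\in C_0^\infty(\R^n;[0,1])$ satisfy $\|\psi G_P(\mu)\psi\|\lesssim h^{-N}$ for $\mu$ near $I$, with $N\geq1$. For $b$ large, and uniformly for $\lambda\in I$,
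\[
\|\psi G_P(\lambda)\one_b\|^2\lesssim h^{-N-n-1}\big(1+\|\one_bE'_P(\lambda)\one_b\|\big).
\]
\end{proposition}

\begin{proof}
Let $b>b_0$ with $\supp\psi\subset B(0,b)$. On $L^2(B(0,b))$, write $\one_bG_P(\lambda)\one_b=X+i\pi\Gamma$, where $X$ and $\Gamma\geq0$ are compact and selfadjoint. We have $\|\psi\Gamma\|^2\leq\|\psi\Gamma\psi\|\,\|\Gamma\|\lesssim h^{-N}\|\Gamma\|$, so it remains to bound $\psi X$. Let
\[
\kappa_0=h^{-1}(1+\|\Gamma\|)^{1/2},
\]
and let $\mathcal H$ be the span of the eigenvectors of $X$ whose eigenvalue has modulus at least $\kappa_0$. On $\mathcal H^\perp$, the norm of $X$ is at most $\kappa_0$.

For $e\in\mathcal H$, extended by $0$, let $v=\frac12(G_P(\lambda)+G_P(\lambda)^*)e$. Then $(P-\lambda)v=e$ and $v=Xe$ on $B(0,b)$. By \eqref{flux},
\begin{equation}\label{far}
\|\one_{b_0,b+1}v\|\lesssim\kappa_0\|e\|\leq\|Xe\|.
\end{equation}
By ellipticity, $\|h\nabla Xe\|_{L^2(B(0,b))}\lesssim\|\one_{b+1}v\|+\|e\|\lesssim\|Xe\|$. As $X\mathcal H=\mathcal H$, the min-max principle and Weyl's bound for the Neumann Laplacian on the ball give $\dim\mathcal H=\CO(h^{-n})$.

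Suppose now that $Xe=\kappa e$ with $|\kappa|\geq\kappa_0$ and $\|e\|=1$. Then $(P-\mu)v=0$ in $B(0,b)$, where $\mu=\lambda+1/\kappa$ is real and $|\mu-\lambda|\leq h$. Let $\theta\in C_0^\infty(B(0,b))$ equal $1$ near $\overline{B(0,b_0)}\cup\supp\psi$. Since $\theta v$ has compact support,
\[
\psi Xe=\psi\theta v=\psi G_P(\mu)[P,\theta]v.
\]
By \eqref{far}, $\|[P,\theta]v\|\lesssim h\kappa_0$. By symmetry and \eqref{flux},
\[
\|\psi G_P(\mu)\one_{b_0,b}\|^2=\|\one_{b_0,b}G_P(\mu)\psi\|^2\lesssim h^{-N-1}.
\]
Hence $\|\psi Xe\|^2\lesssim h^{1-N}\kappa_0^2$. Summing over an orthonormal basis of eigenvectors of $\mathcal H$, we obtain $\|\psi X\|^2\lesssim h^{1-N-n}\kappa_0^2$, which is the desired bound.
\end{proof}

In the rest of this section, $\Omega$ is a bounded open neighborhood of $\Sigma$ such that (H2) holds with $\overline\Omega$ in place of $\Sigma$.

\begin{lemma}\label{micro}
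Assume {\rm(H1)} and {\rm(H2)}. Let $0\leq a\in C_0^\infty(\Omega)$ be positive on $\Sigma$, and let $D=G_{Q-ia}-G_{P-ia}$. For all $\theta_1,\theta_2\in C_0^\infty(\Omega)$, we have $\theta_1D(\lambda)\theta_2=\CO(h^\infty)$ from $H^{-1}$ to $H^1$, uniformly for $\lambda\in I$.
\end{lemma}

\begin{proof}
The kernel of $D$ solves $(P-ia-\lambda)u=0$ in each variable in $\Omega$, so it suffices to prove the bound on $L^2$. Arguing by contradiction along a sequence, it is enough to consider $\lambda=\lambda(h)\to\lambda_0\in I$ and $f=f(h)$ bounded in $L^2$ and supported in $\Omega$. We must show that $d=\widetilde u-u$ has no wavefront set over $\Omega$, where
\[
u=G_{P-ia}(\lambda)f,\qquad\widetilde u=G_{Q-ia}(\lambda)f.
\]
Both functions are locally $\CO(h^{-1})$ by (R3). Since $a\geq0$, microlocal regularity propagates forward along the Hamiltonian flow \cite[Theorem E.47]{DZ}.

We first observe the following.
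\begin{itemize}
\item[($*$)] If the backward $H_p$ trajectory of a point $\varrho$ of energy $\lambda_0$ goes to infinity without passing over $\overline\Omega$, then $\varrho\notin\WF(u)$. The same holds for $H_q$ and $\widetilde u$.
\end{itemize}
Indeed, \eqref{glue} gives $(1-\theta)u=-G_{P^\circ}(\lambda)[P,\theta]u$ if $\theta=1$ on a large ball. By (R2), the remote past of the trajectory is outside $\WF(u)$, and ($*$) follows by propagation.

Outside $Z=\supp(V-W)$ we have $(P-ia-\lambda)d=0$, so there $\WF(d)\subset\{p=\lambda_0,\ a=0\}$. Suppose that $\varrho\in\WF(d)$ lies over $\Omega$. Its backward $H_p$ trajectory stays in the closed set $\WF(d)$ until it first reaches $Z$, endpoint included, and this part is also a trajectory of $H_q$. There are three cases.

If the trajectory reaches $Z$ at a point $\varrho'$, the futures of $\varrho'$ for $H_p$ and for $H_q$ both pass over $\Omega$. By (H2), both its pasts go to infinity without passing over $\overline\Omega$. Then $\varrho'\notin\WF(d)$ by ($*$). If the trajectory avoids $Z$ and goes to infinity, ($*$) applies to its remote points. If it avoids $Z$ and is bounded, it accumulates on $K_p(I)$ and therefore enters $\{a>0\}$. Each case is a contradiction.
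\end{proof}

\begin{theorem}[Comparison of resolvents]\label{res}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)}. Let $\chi\in C_0^\infty(\Omega;[0,1])$ be equal to $1$ near $\Sigma$, and let $\psi\in C_0^\infty(\Omega\setminus\Sigma)$. Uniformly for $\lambda\in I$,
\begin{align}
\|\chi(G_P-G_Q)(\lambda)\chi\|&=\CO(h^\infty)\big(1+\|\chi E'_Q(\lambda)\chi\|\big),\label{res1}\\
\|\psi(G_P-G_Q)(\lambda)\psi\|&=\CO(h^\infty).\label{res2}
\end{align}
The same is true for $Q+w$, if $w$ is negligible and supported outside $\overline\Omega$.
\end{theorem}

\begin{proof}
Choose $a$ as in Lemma \ref{micro} and $\theta\in C_0^\infty(\Omega)$, with $\theta=1$ near $\supp a$ and $\chi=1$ near $\supp\theta$. Enlarging $\psi$, we may assume that $0\leq\psi\leq1$ and $\psi=1$ near $\supp\nabla\theta$. For $\im z>0$,
\[
G_Q-G_P=G_Q(1-\theta)(V-W)(1-\theta)G_P.
\]
We insert \eqref{glue}, with $(T,S)=(Q,Q-ia)$ on the left and $(T,S)=(P,P-ia)$ on the right. This gives
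\[
G_Q-G_P=\big(1-\theta+G_Q[P,\theta]\big)\,D\,\big(1-\theta-[P,\theta]G_P\big).
\]
We multiply by cut-offs $\alpha,\beta\in\{\chi,\psi\}$ and let $z\to\lambda$. By Lemma \ref{micro},
\begin{equation}\label{key}
\|\alpha(G_Q-G_P)\beta\|\leq\CO(h^\infty)\big(1+\|\alpha G_Q\psi\|\big)\big(1+\|\psi G_P\beta\|\big).
\end{equation}
Adding a negligible $w$ to $Q$ changes $D$ by $\CO(h^\infty)$, by (R3) and a Neumann series. So \eqref{key} also holds in that case.

Take $\alpha=\beta=\psi$. By (H3), the term $\|\psi G_Q\psi\|$ can be absorbed. It is therefore polynomially bounded, and \eqref{res2} follows. Next, $\alpha=\psi$ and $\beta=\chi$ give
\[
\|\chi G_Q\psi\|=\|\psi G_Q\chi\|\leq2\|\psi G_P\chi\|+1.
\]
Finally, $\alpha=\beta=\chi$ and Proposition \ref{sqrt} give, for $b$ large,
\[
\|\chi(G_Q-G_P)\chi\|\leq\CO(h^\infty)\big(1+\|\psi G_P\chi\|^2\big)\leq\CO(h^\infty)\big(1+\|\one_bE'_P\one_b\|\big).
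\]
Since $E'_P\geq0$ and $\one_b-\chi$ vanishes near $\Sigma$, (H3) implies $\|\one_bE'_P\one_b\|\leq2\|\chi E'_P\chi\|+\CO(h^{-N})$ for some $N$. This proves \eqref{res1} with $E'_P$ in place of $E'_Q$. To conclude, we use $\|\chi E'_P\chi\|\leq\|\chi E'_Q\chi\|+\|\chi(G_P-G_Q)\chi\|$ and absorb the last term.
\end{proof}

Taking imaginary parts in \eqref{res1} shows that $1+\|\chi E'_P\chi\|$ and $1+\|\chi E'_Q\chi\|$ are equivalent. The following remark, proved in Section \ref{s6}, then says that \eqref{res1} cannot be improved.

\begin{remark}\label{opt}
Assume {\rm(H1)} and {\rm(H3)}, and let $\chi$ be as above. For any positive $\kappa(h)=\CO(h^\infty)$ and any $\lambda(h)\in I$ with $\|\chi E'_P(\lambda)\chi\|\geq1$, there is a negligible $w$, supported away from $\overline\Omega$, such that
\[
\|\chi(G_P-G_{P+w})(\lambda)\chi\|\geq\kappa(h)\|\chi E'_P(\lambda)\chi\|.
\]
\end{remark}

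\section{Proof of the remaining results of Sections \ref{s3} and \ref{s5}}\label{s6}

\begin{proof}[Proof of Proposition \ref{dich}]
For $r_3>r_2$, let $T_{jk}$ be the norm of $\one_{r_j,r_{j+1}}G_P(\lambda)\one_{r_k,r_{k+1}}$. We have $T_{12}=T_{21}$, and Lemma \ref{carl} gives
\[
T_{21}^2\lesssim T_{11}^2+h^{-2},\qquad T_{22}^2\lesssim e^{-\gamma/h}T_{12}^2+h^{-2}+h^{-1}T_{22}.
\]
Thus $T_{22}\lesssim h^{-1}+e^{-\gamma/2h}T_{11}$, with $\gamma$ independent of $r_3$. If the proposition were false with $c=\gamma/2$, we would have $T_{11}\leq e^{\gamma/2h}$ for $\lambda$ near $E$ and $h$ small. This would give $R_*(E)\leq r_2$.
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{ex1}]
Outside $\Sigma$ the trajectories are monotone, which gives (H2). Let $\psi\in C_0^\infty(\R\setminus\Sigma)$. Choose $x_-<\min\Sigma$ and $x_+>\max\Sigma$ such that $\psi=0$ on $[x_-,x_+]$. We repeat the proof of Lemma \ref{carl} on $[x_+,+\infty[$, with $\phi=0$, $\theta=1$ and
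\[
m(x)=\exp\Big(A\int_{x_+}^x\la y\ra^{-1-\rho}dy\Big)-1.
\]
The term containing $\Lambda$ is absent from \eqref{mF}, and there is no boundary term since $m(x_+)=0$. As $\lambda-V$ is bounded below by a positive constant on the half-line, $(m\mathcal E)'\geq cm'$ for $A$ large. The other half-line is treated in the same way. We obtain $\|\psi G_P\psi\|^2\lesssim h^{-2}+h^{-1}\|\psi G_P\psi\|$ near $I$, which gives (H3).
\end{proof}

From now on we use cut-offs of the form
\begin{equation}\label{psi}
\psi=e^{1-1/\psi_0},\qquad\psi_0\in C_0^\infty(\R^n;[0,1]).
\end{equation}
They equal $1$ where $\psi_0=1$. Distinguishing the cases $\psi_0\geq h^2$ and $\psi_0\leq h^2$, we see that
\begin{equation}\label{dpsi}
|\nabla\psi|\lesssim h^{-4}\big(\psi+e^{-1/h^2}\big).
\end{equation}

\begin{lemma}\label{sens}
Let $\psi$ be as in \eqref{psi}, and let $\chi$ be a function with values in $[0,1]$ and compact support disjoint from $\supp\psi$. For $\re z$ near $I$ and $0\leq\im z\leq1$, set
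\[
B(z)=\psi G_P(z)\psi,\qquad Y(z)=\psi G_P(z)\chi.
\]
Assume $\|Y(z)\|\geq1$, and let $\kappa>0$ satisfy $8\kappa\|B(z)\|\leq1$. There is a real function $w$ supported in $\supp\psi$, with $\|\partial^\alpha w\|_\infty\leq C_\alpha\kappa h^{-5|\alpha|}$ for all $\alpha$, such that
\[
\|\chi(G_{P+w}-G_P)(z)\chi\|\geq\tfrac14\kappa\|Y(z)\|^2.
\]
\end{lemma}

\begin{proof}
As $Y$ is compact, there is $f$ with $\|f\|=1$ and $\|Yf\|=\|Y\|$. Let $u=G_P(z)\chi f$ and $v=\psi u=Yf$. Since $(P-z)u=0$ near $\supp\psi$,
\[
h^2\|\nabla v\|^2=\re\la(z-V)v,v\ra+h^2\|u\nabla\psi\|^2.
\]
By \eqref{dpsi}, (R1) and $\|v\|\geq1$, this gives $\|\nabla v\|\lesssim h^{-4}\|v\|$.

Let $\omega_0$ be the sign of $\re v^2$ or of $\im v^2$, chosen so that $|\int\omega_0v^2|\geq\frac12\|v\|^2$. Let $\omega$ be the convolution of $\omega_0$ with an even non-negative mollifier at scale $h^5$. Then $|\omega|\leq1$, $\|\partial^\alpha\omega\|_\infty\leq C_\alpha h^{-5|\alpha|}$, and
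\[
\Big|\int(\omega-\omega_0)v^2\Big|\lesssim h^5\|\nabla(v^2)\|_{L^1}\lesssim h\|v\|^2.
\]
We take $w=\kappa\psi^2\omega$. By the resolvent identity and the symmetry of the kernel,
\[
\int f\,\chi(G_{P+w}-G_P)\chi f\,dx=-\kappa\int v\,\omega(1+\kappa B\omega)^{-1}v\,dx.
\]
Since $\|(1+\kappa B\omega)^{-1}-1\|\leq\frac17$, the modulus of this expression is at least $\kappa(\frac12-\frac17-\CO(h))\|v\|^2$.
\end{proof}

\begin{proof}[Proof of Remark \ref{opt}]
Let $\theta\in C_0^\infty(\R^n;\R)$ equal $1$ near $\overline\Omega$. Let $\psi$ be as in \eqref{psi}, supported away from $\overline\Omega$ and equal to $1$ near $\supp\nabla\theta$. For $u=G_P(\lambda)\chi f$, an integration by parts gives
\[
2\pi\la\chi E'_P\chi f,f\ra=\im\la[P,\theta]u,u\ra\lesssim h\|\psi u\|^2.
\]
Thus $\|Y\|^2\geq4\|\chi E'_P\chi\|$ for $h$ small. By (H3), Lemma \ref{sens} applies with $\kappa=\kappa(h)$.
\end{proof}

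The next result is the quantitative form of Theorem \ref{nec}.

\begin{proposition}\label{quant}
Let $\Sigma$ and $\varphi$ be as in Theorem \ref{nec}, and let $\psi$ be as in \eqref{psi} with support disjoint from $\Sigma$. There is $c>0$ such that the following holds for $h$ small and $\lambda$ near $I$. If
\[
\|\psi G_P(\lambda)\psi\|\geq M^2\qquad\text{for some }M\geq h^{-3},
\]
then there is a real function $w$ supported in $\supp\psi$, with $\|\partial^\alpha w\|_\infty\leq C_\alpha M^{-1}h^{-5|\alpha|}$, such that $\delta_P(w,h)\geq c\,h\ln M$.
\end{proposition}

\begin{proof}
We use the notations of Lemma \ref{sens}, with $\chi=\one_\Sigma$ and $z=\lambda+i\eta$. We first show that
\begin{equation}\label{der}
\|B'(z)\|\lesssim\|Y(z)\|^2+h^{-2}.
\end{equation}
Let $\theta$ equal $1$ on a large ball. By \eqref{glue} with $S=P^\circ$,
\[
B'=\psi G_P^2\psi=\psi G_P\big(1-(1-\theta)^2-[P,\theta]G_{P^\circ}^2[P,\theta]\big)G_P\psi.
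\]
By (R2), ellipticity and symmetry, $\|B'\|\lesssim\|\one_bG_P\psi\|^2$ for $b$ large. Next, take $a$ as in (R3) and $\theta_1=1$ near $\supp a$, both supported in the interior of $\Sigma$. By \eqref{glue} again,
\[
G_P\psi=\theta_1G_P\psi+G_{P-ia}\big(\psi-[P,\theta_1]G_P\psi\big).
\]
Hence $\|\one_bG_P\psi\|\lesssim\|\one_\Sigma G_P\psi\|+h^{-1}=\|Y\|+h^{-1}$, and \eqref{der} follows.

Let $\beta(\eta)=\|B(\lambda+i\eta)\|$. By \eqref{der} and (R1), $\beta$ is Lipschitz on $[0,1]$ with constant $\CO(e^{2C_0/h})$. So $\beta\geq M^2-1$ on $[0,\eta_1]$, where $\eta_1=e^{-3C_0/h}$. As $\beta(\eta)\leq1/\eta$, there is a smallest $\eta_2\in\,]\eta_1,1/M]$ with $\beta(\eta_2)=M$. We have
\[
\int_{\eta_1}^{\eta_2}\frac{|\beta'|}\beta\,d\eta\geq\frac12\ln M,\qquad\int_{\eta_1}^{\eta_2}\frac{d\eta}\eta\leq\frac{3C_0}h.
\]
Therefore there is $\eta\in\,]\eta_1,\eta_2[$ with $|\beta'(\eta)|\geq(6C_0)^{-1}h\ln M\cdot\beta(\eta)/\eta$. Since $\beta(\eta)/\eta\geq M^2\geq h^{-6}$, the term $h^{-2}$ in \eqref{der} is negligible at this point, and
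\[
\|Y(z)\|^2\gtrsim h\ln M\cdot\beta(\eta)/\eta.
\]
Lemma \ref{sens}, with $\kappa=(8\beta(\eta))^{-1}\leq M^{-1}$, provides $w$ such that
\begin{equation}\label{low}
\|\one_\Sigma(G_{P+w}-G_P)(z)\one_\Sigma\|\gtrsim\eta^{-1}h\ln M.
\end{equation}
On the other hand, for $T=P$ or $T=P+w$, the spectral theorem gives
\[
\varphi(\lambda)G_T(z)=\varphi(T)G_T(z)+\CO(1)=\frac ih\int_0^\infty e^{itz/h}e^{-itT/h}\varphi(T)\,dt+\CO(1).
\]
As $|\varphi|$ is bounded below near $I$, the left hand side of \eqref{low} is $\lesssim\eta^{-1}\delta_P(w,h)+1$. We conclude using $\eta\leq h^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
If (H3) fails, there are $\psi$ as in \eqref{psi} and supported outside $\Sigma$, a decreasing sequence $h_j\to0$, and energies $\lambda_j$ with $\dist(\lambda_j,I)\to0$, such that $\|\psi G_P(\lambda_j)\psi\|\geq h_j^{-2j}$ for $h=h_j$. For $j$ large, let $w(h_j)$ be given by Proposition \ref{quant} with $M=h_j^{-j}$. Let $w(h)=0$ for the other values of $h$. This family is negligible, and $\delta_P(w(h_j),h_j)\geq cjh_j|\ln h_j|\geq h_j$.
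\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
Theorem \ref{suff} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume that (iii) holds and that $R<R_*(E)$ for some $E\in\mathring I$. Fix $R<R_1<R_2<R_*(E)$ and $\varphi\in C_0^\infty(\mathring I)$ with $\varphi(E)\neq0$. We define $\delta_P$ with $\Sigma=\overline{B(0,r_0)}$.

Let $\mathcal X$ be the Fr\'echet space of the real smooth functions supported in $\{R_1\leq|x|\leq R_2\}$. Let $\mathcal U\subset\mathcal X$ be an open neighborhood of $0$ such that $V+w$ satisfies (H4) for all $w\in\mathcal U$. By (iii), $\mathcal U$ is the union of the sets
\[
\mathcal Z_k=\{w\in\mathcal U;\ \delta_P(w,h)\leq k\varepsilon(h)\text{ for all }h\leq1/k\}.
\]
They are closed in $\mathcal U$, because $e^{-it(P+w)/h}\varphi(P+w)$ is norm continuous in $w$ for fixed $t$ and $h$. By Baire's theorem, some $\mathcal Z_k$ has an interior point $w_0$. The functions vanishing near $\{|x|=R_1\}$ are dense in $\mathcal X$. So we may assume that $w_0=0$ near $\overline{B(0,R_1')}$ for some $R_1'\in\,]R_1,R_2[$.

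Let $P'=P+w_0$, and let $R'_*(E)$ be its critical radius. We claim that $R_*'(E)\geq R_1'$. Otherwise, choose $r$ with $R_*'(E)<r<R_1'$. The pair $(P',P)$ then satisfies (H2) and (H3) for the ball $\overline{B(0,r)}$ and a small interval around $E$, and we can take $\Omega=B(0,R_1')$. By \eqref{res2},
\[
\|\one_{r_1,r_2}G_P(\lambda)\one_{r_1,r_2}\|=\CO(h^{-1})
\]
for $\lambda$ near $E$ and $r<r_1<r_2<R_1'$. This contradicts Proposition \ref{dich} for $P$, and the claim is proved.

We can thus apply Proposition \ref{dich} to $P'$, on a shell contained in $\{R_1<|x|<R_1'\}$. Then we apply Proposition \ref{quant} to $P'$, with $I=\{E\}$, with $\psi\in\mathcal X$ equal to $1$ on this shell, and with $M=e^{c/2h_j}$. We obtain functions $w_j\in\mathcal X$, exponentially small with all their derivatives, such that $\delta_{P'}(w_j,h_j)\geq c'>0$. For $j$ large, both $w_0$ and $w_0+w_j$ belong to $\mathcal Z_k$. Hence
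\[
c'\leq\delta_{P'}(w_j,h_j)\leq\delta_P(w_0+w_j,h_j)+\delta_P(w_0,h_j)\leq2k\varepsilon(h_j)\longrightarrow0,
\]
which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMR} J.-F. Bony, L. Michel and T. Ramond, \emph{Applications of resonance theory without analyticity assumption}, arXiv:1912.02091 (2019).

\bibitem{BP} V. Bruneau and V. Petkov, \emph{Meromorphic continuation of the spectral shift function}, Duke Math. J. \textbf{116} (2003), 389--430.

\bibitem{Bu} N. Burq, \emph{Lower bounds for shape resonances widths of long range Schr\"odinger operators}, Amer. J. Math. \textbf{124} (2002), 677--735.

\bibitem{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e \textbf{3} (2002), 673--691.

\bibitem{Da} K. Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. \textbf{24} (2014), 740--747.

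\bibitem{DGS} K. Datchev, J. Galkowski and J. Shapiro, \emph{Semiclassical resolvent bounds for compactly supported radial potentials}, arXiv:2112.15133.

\bibitem{DJ} K. Datchev and L. Jin, \emph{Exponential lower resolvent bounds far away from trapped sets}, J. Spectr. Theory \textbf{10} (2020), arXiv:1705.03976.

\bibitem{DV1} K. Datchev and A. Vasy, \emph{Gluing semiclassical resolvent estimates via propagation of singularities}, Int. Math. Res. Not. (2012), no. 23, 5409--5443.

\bibitem{DV2} K. Datchev and A. Vasy, \emph{Semiclassical resolvent estimates at trapped sets}, Ann. Inst. Fourier \textbf{62} (2012), 2379--2384.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Graduate Studies in Mathematics, vol. 200, Amer. Math. Soc., 2019.

\bibitem{MRS} A. Martinez, T. Ramond and J. Sj\"ostrand, \emph{Resonances for nonanalytic potentials}, Anal. PDE \textbf{2} (2009), 29--60.

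\bibitem{PZ} V. Petkov and M. Zworski, \emph{Breit--Wigner approximation and the distribution of resonances}, Comm. Math. Phys. \textbf{204} (1999), 329--351.

\bibitem{Ro} D. Robert, \emph{Relative time-delay for perturbations of elliptic operators and semiclassical asymptotics}, J. Funct. Anal. \textbf{126} (1994), 36--82.

\bibitem{RT87} D. Robert and H. Tamura, \emph{Semiclassical estimates for resolvents and asymptotics for total scattering cross-sections}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 415--442.

\bibitem{RT88} D. Robert and H. Tamura, \emph{Semi-classical asymptotics for local spectral densities and time delay problems in scattering processes}, J. Funct. Anal. \textbf{80} (1988), 124--147.

\bibitem{RT89} D. Robert and H. Tamura, \emph{Asymptotic behavior of scattering amplitudes in semi-classical and low energy limits}, Ann. Inst. Fourier \textbf{39} (1989), 155--192.

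\bibitem{Roy} J. Royer, \emph{Limiting absorption principle for the dissipative Helmholtz equation}, Comm. Partial Differential Equations \textbf{35} (2010), 1458--1489.

\bibitem{Sh} J. Shapiro, \emph{Semiclassical resolvent bounds in dimension two}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1999--2008.

\bibitem{St} P. Stefanov, \emph{Estimates on the residue of the scattering amplitude}, Asymptot. Anal. \textbf{32} (2002), 317--333.

\bibitem{Vo} G. Vodev, \emph{Semi-classical resolvent estimates and regions free of resonances}, Math. Nachr. \textbf{287} (2014), 825--835.

\bibitem{Wa} X. P. Wang, \emph{Time-decay of scattering solutions and resolvent estimates for semiclassical Schr\"odinger operators}, J. Differential Equations \textbf{71} (1988), 348--395.

\end{thebibliography}

\end{document}
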